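\documentclass[aps,prd,nofootinbib,amsmath,amssymb,10pt]{revtex4-1}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\blacksquare$}
\begin{document}

\title{Arbitrary spherically symmetric solutions in non-linear non-metricity gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the field equations of $f(\Q)$ gravity place no local restriction on a spherically symmetric metric. Take any non-linear $f$, any smooth spherically symmetric metric, static or not, and any conserved spherical source. Near every sphere on which the areal radius has a non-zero gradient, we construct a flat, torsion-free connection that solves all the field equations with $f'\neq0$ and non-constant $\Q$. The connection is axially symmetric and is smooth away from the polar axis. It follows that time evolution is not unique: a solution can be continued across a spacelike hypersurface by an arbitrary spherically symmetric metric. For $f=\Q+\alpha\Q^2$ we also obtain an infinite-dimensional family of exact, asymptotically flat, charged black hole metrics, which includes solutions in closed form.
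\end{abstract}

\maketitle

\section{Introduction}

In general relativity (GR), spherical symmetry leaves very little freedom. By Birkhoff's theorem, the geometry outside a spherical source is fixed by its mass and charge. Spherical solutions are therefore among the first tests of any modified theory of gravity. One widely studied modification starts from the symmetric teleparallel formulation of GR, in which the connection has neither curvature nor torsion and the Lagrangian is the non-metricity scalar $\Q$ \cite{Nester}. Replacing $\Q$ by a non-linear function gives $f(\Q)$ gravity \cite{BHK,Review}, where the connection becomes a dynamical field.

Most work on spherical solutions of this theory assumes that the connection has all the symmetries of the metric \cite{Zhao,DAmbrosio,Bahamonde,Dimakis,Ayuso}. D'Ambrosio \textit{et al.}~\cite{DAmbrosio} classified the stationary, spherically symmetric connections. They recovered the neutral and charged black holes of GR, found perturbative corrections to them in the quadratic model, and gave exact solutions for a pure power of $\Q$. Dimakis \textit{et al.}~\cite{Dimakis} found further exact solutions for power laws. For a given $f$, these metrics depend on finitely many constants. Static metrics with a free function have been obtained in degenerate models, where $f$ and $f'$ vanish together \cite{Calza}, or by adding four scalar fields whose action is adapted to the desired geometry \cite{NashedNojiri}.

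Nashed and Bamba \cite{NashedBamba} studied $f=\Q+\alpha\Q^2$ with the connection that vanishes in the coordinates $(t,r,\theta,\varphi)$. This connection is only axially symmetric, and it is singular on the polar axis. An off-diagonal equation then forces $\Q$ to be constant. They obtained the solution $-g_{tt}=1/g_{rr}=c_1r^2+c_2/r$ for one tuned value of the cosmological constant, and they found no charged solution. Their equations require $12\alpha c_1=1$, which means that $f'=0$ on this solution.

A related question is whether the theory determines its own evolution. Non-unique evolution is known in $f(\mathbb T)$ gravity and its scalar extensions \cite{Ong,Izumi}, and $f(\Q)$ gravity suffers from ghosts or strong coupling \cite{Gomes,Nonviability}. The work closest to ours is that of Berrabah \cite{Berrabah}. He considered spatially flat Friedmann metrics with connections whose affine coordinates are linear in space, with time-dependent coefficients. He showed that any expansion history can be reproduced as long as $f''\dot\Q\neq0$, and he left curved Friedmann metrics and static spherical symmetry as open problems.

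In this work we solve the local problem for all spherically symmetric metrics at once. We allow connections of the same kind as in Ref.~\cite{NashedBamba}, namely axially symmetric and smooth off the axis. Theorem~\ref{T1} shows that \emph{every} spherically symmetric metric is then a solution, for every non-linear $f$ and every charge, near each sphere where the areal radius has a non-zero gradient. The idea of using affine coordinates that are linear along the symmetry orbits appears in Ref.~\cite{Berrabah}. Two new difficulties arise here: the orbits are curved, and the metric depends on two variables, so that partial differential equations must be solved. Corollary~\ref{C1} gives the resulting failure of determinism. Theorem~\ref{T2} gives explicit static solutions that extend from the horizon to infinity.

\section{The $f(\Q)$ framework}

A flat, torsion-free connection is locally determined by four affine coordinates $\xi^\lambda$ through
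\begin{equation}\label{affine}
\partial_\mu\partial_\nu\xi^\lambda=\Gamma^\beta{}_{\mu\nu}\,\partial_\beta\xi^\lambda ,\qquad \det(\partial_\mu\xi^\lambda)\neq0 .
\end{equation}
We mark Levi-Civita quantities by a ring. The disformation tensor and its trace are
\begin{equation}\label{Ldef}
L^\beta{}_{\mu\nu}=\Gamma^\beta{}_{\mu\nu}-\mathring\Gamma^\beta{}_{\mu\nu},\qquad
L_\mu=L^\beta{}_{\beta\mu}=\partial_\mu\ln\frac{|\det\partial\xi|}{\sqrt{-g}} .
\end{equation}
With $W^\beta=g^{\mu\nu}L^\beta{}_{\mu\nu}-L^\beta$, the non-metricity scalar and the superpotential read
\begin{equation}\label{Qdef}
\Q=g^{\mu\nu}\left(L^\beta{}_{\mu\rho}L^\rho{}_{\nu\beta}-L_\beta L^\beta{}_{\mu\nu}\right),\qquad
2P^\beta{}_{\mu\nu}=-L^\beta{}_{\mu\nu}+\delta^\beta_{(\mu}L_{\nu)}+\tfrac12W^\beta g_{\mu\nu}.
\end{equation}
The signature is $(-,+,+,+)$, and $\Q=\mathring R+\mathring\nabla_\beta W^\beta$, as in Ref.~\cite{DAmbrosio}.\footnote{In the quadratic model, the opposite sign convention for $\Q$ amounts to $\alpha\to-\alpha$. Our results hold for both signs of $\alpha$.}

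The action is $\frac12\int d^4x\sqrt{-g}\,f(\Q)$ plus a matter action that does not contain $\Gamma$. Any cosmological constant is included in $f$. The field equations are \cite{Zhao,DAmbrosio,Review}
\begin{align}
f'\mathring G_{\mu\nu}+\tfrac12(\Q f'-f)\,g_{\mu\nu}+2P^\beta{}_{\mu\nu}\,\partial_\beta f'&=T_{\mu\nu},\label{metriceq}\\
\nabla_\mu\nabla_\nu\left(\sqrt{-g}\,f'P^{\mu\nu}{}_\beta\right)&=0.\label{conneq}
\end{align}
The admissible variations of the connection are Lie derivatives, $\delta\Gamma^\beta{}_{\mu\nu}=\nabla_\mu\nabla_\nu X^\beta$. By diffeomorphism invariance, the left side of Eq.~\eqref{conneq} is therefore proportional to the Levi-Civita divergence of the left side of Eq.~\eqref{metriceq} \cite{Review}. Hence Eq.~\eqref{conneq} follows from Eq.~\eqref{metriceq} whenever $\mathring\nabla^\mu T_{\mu\nu}=0$.

Throughout, $f$ is smooth and $I$ is an open interval on which
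\begin{equation}\label{nondeg}
f'\neq0,\qquad f''\neq0 .
\end{equation}
On $I$ we can use the scalar representation \cite{Jarv},
\begin{equation}
\Phi=f'(\Q),\qquad V(\Phi)=\Q f'-f,\qquad V_\Phi=\Q,\qquad V_{\Phi\Phi}=1/f'' .
\end{equation}
The trace of Eq.~\eqref{metriceq} is $\Phi\mathring R-2V-W^\beta\partial_\beta\Phi=-T$. Using it to remove $\mathring R$, we see that Eq.~\eqref{metriceq} is equivalent to the following pair, in which $\Phi$ is an independent unknown:
\begin{align}
L^\beta{}_{\mu\nu}\,\partial_\beta\Phi-L_{(\mu}\partial_{\nu)}\Phi&=E_{\mu\nu}\equiv\Phi\mathring R_{\mu\nu}-\tfrac12Vg_{\mu\nu}-T_{\mu\nu}+\tfrac12Tg_{\mu\nu},\label{main}\\
\Q&=V_\Phi(\Phi).\label{scalar}
\end{align}
In the next section we solve these two equations with the metric and the source prescribed.

\section{Spherically symmetric solutions}

\subsection{The connection and the field equations}

A general spherically symmetric metric has the form
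\begin{equation}\label{metric}
ds^2=g_{ij}(x)\,dx^idx^j+r(x)^2\gamma_{AB}\,dx^Adx^B,\qquad
\gamma_{AB}\,dx^Adx^B=\frac{dz^2}{1-z^2}+(1-z^2)\,d\varphi^2 .
\end{equation}
Here $x=(x^i)$ lies in a two-dimensional Lorentzian base, $r>0$, and $x^A=(z,\varphi)$ with $z=\cos\theta$. These angular coordinates are chosen so that $\det\gamma=1$. Below, $\Box$ and the dot product refer to $g_{ij}$.

The source is any smooth, conserved, spherically symmetric $T_{\mu\nu}$. In particular, Maxwell's equations on any metric \eqref{metric} are solved by a radial field proportional to $q/r^2$. We normalize the charge $q$ by
\begin{equation}\label{maxwell}
T_{ij}=-\frac{q^2}{r^4}\,g_{ij},\qquad T_{AB}=\frac{q^2}{r^2}\,\gamma_{AB}.
\end{equation}

Let $\xi^0,\xi^1$ be the affine coordinates of a flat, torsion-free connection $\bar\Gamma^k{}_{ij}$ on the base. Let $\sigma$ and $w$ be two further functions on the base. Our ansatz for the remaining affine coordinates is
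\begin{equation}\label{ansatz}
\begin{pmatrix}\xi^2\\ \xi^3\end{pmatrix}=\mathcal M\begin{pmatrix}z\\ \varphi\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}1&\xi^0\\0&1\end{pmatrix}\begin{pmatrix}e^\sigma&0\\w&1\end{pmatrix}
=\begin{pmatrix}e^\sigma+\xi^0w&\ \xi^0\\ w&\ 1\end{pmatrix}.
\end{equation}
Since $\det\mathcal M=e^\sigma$, the four $\xi^\lambda$ are local coordinates. Equation~\eqref{affine} gives the non-vanishing coefficients
\begin{equation}\label{Gamma}
\Gamma^k{}_{ij}=\bar\Gamma^k{}_{ij},\qquad
\Gamma^C{}_{iB}=(K_i)^C{}_B,\qquad
\Gamma^C{}_{ij}=\left(\mathcal M^{-1}\bar\nabla_i\bar\nabla_j\mathcal M\right)^C{}_B\,x^B,
\end{equation}
where $K_i=\mathcal M^{-1}\partial_i\mathcal M$. The second column of $\mathcal M$ is annihilated by $\bar\nabla_i\bar\nabla_j$, so no coefficient depends on $\varphi$. The connection is therefore single-valued, axially symmetric and smooth for $|z|<1$.

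The factorization in Eq.~\eqref{ansatz} shows that $K_i$ is conjugate, by a matrix independent of $i$, to
\[
\begin{pmatrix}\partial_i\sigma&\partial_i\xi^0\\ e^{-\sigma}\partial_iw&0\end{pmatrix}.
\]
Consequently,
\begin{equation}\label{traces}
\tr K_i=\partial_i\sigma,\qquad g^{ij}\tr(K_iK_j)=\partial\sigma\cdot\partial\sigma+2e^{-\sigma}\,\partial\xi^0\cdot\partial w .
\end{equation}

Put $\ell^k{}_{ij}=\bar\Gamma^k{}_{ij}-\mathring\Gamma^k{}_{ij}$, and let $\hat\Gamma$ be the Christoffel symbols of $\gamma$. The disformation has the components
\begin{gather}
L^k{}_{ij}=\ell^k{}_{ij},\qquad L^k{}_{iB}=0,\qquad L^k{}_{AB}=r\,\partial^kr\,\gamma_{AB},\nonumber\\
L^C{}_{ij}=\Gamma^C{}_{ij},\qquad L^C{}_{iB}=(K_i)^C{}_B-\frac{\partial_ir}{r}\,\delta^C_B,\qquad L^C{}_{AB}=-\hat\Gamma^C{}_{AB}.\label{Lcomp}
\end{gather}
By Eq.~\eqref{Ldef}, its trace is
\begin{equation}\label{chi}
L_A=0,\qquad L_i=\partial_i\chi,\qquad
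\chi=\sigma+\ln\frac{|J|}{r^2\sqrt{-\det g_{ij}}},\qquad J=\det\frac{\partial(\xi^0,\xi^1)}{\partial x}.
\end{equation}
We may thus treat $\chi$, instead of $\sigma$, as a free function.

We now insert Eq.~\eqref{Lcomp} into Eq.~\eqref{Qdef}. The components $L^C{}_{ij}$ drop out, because they multiply only $L^k{}_{iB}$ and $L_A$. The purely angular term $\gamma^{AB}\hat\Gamma^C{}_{AD}\hat\Gamma^D{}_{BC}$ vanishes, since
\[
\hat\Gamma^z{}_{zz}=-\hat\Gamma^\varphi{}_{z\varphi}=\frac{z}{1-z^2},\qquad \hat\Gamma^z{}_{\varphi\varphi}=z(1-z^2).
\]
The terms in $\partial\sigma\cdot\partial r$ coming from $g^{ij}L^C{}_{iD}L^D{}_{jC}$ and from $2g^{AB}L^k{}_{AD}L^D{}_{Bk}$ cancel. What remains is
\begin{align}
\Q&=\Q_0+2e^{-\sigma}\,\partial\xi^0\cdot\partial w,\label{Qansatz}\\
\Q_0&=g^{ij}\ell^k{}_{il}\,\ell^l{}_{jk}+\partial\sigma\cdot\partial\sigma-\frac{2\,\partial r\cdot\partial r}{r^2}
-\left(g^{ij}\ell^k{}_{ij}+\frac{2\,\partial^kr}{r}\right)\partial_k\chi .\nonumber
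\end{align}
Thus $\Q$ is spherically symmetric although the connection is not. Note also that $\Q_0$ does not contain $w$.

Take $\Phi=\Phi(x)$ and recall that $\mathring R_{AB}=(1-r\Box r-\partial r\cdot\partial r)\gamma_{AB}$. The $iA$ components of Eq.~\eqref{main} hold identically, because $L^k{}_{iB}=0$ and $L_A=0$. This is where we depart from Ref.~\cite{NashedBamba}, whose connection has $L_\theta=-\cot\theta$. The remaining equations are
\begin{align}
&AB\text{ components:}&& r\,\partial r\cdot\partial\Phi=\Xi(x,\Phi)\equiv\Phi\,(1-r\Box r-\partial r\cdot\partial r)-\tfrac12r^2V(\Phi)+\tfrac12r^2g^{ij}T_{ij},\label{angular}\\
&ij\text{ components:}&& \ell^k{}_{ij}\,\partial_k\Phi-\partial_{(i}\chi\,\partial_{j)}\Phi=E_{ij},\label{base}\\
&\text{scalar equation:}&& 2e^{-\sigma}\,\partial\xi^0\cdot\partial w=V_\Phi(\Phi)-\Q_0 .\label{transport}
\end{align}
For a given metric this system is triangular. The first equation is solved for $\Phi$, the second for $\bar\Gamma$ and $\chi$, and the third for $w$.

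\subsection{Arbitrary metrics}

\begin{theorem}\label{T1}
Let $f$ satisfy Eq.~\eqref{nondeg} on $I$. Let $g$ be any smooth metric of the form \eqref{metric}, and let $T_{\mu\nu}$ be any smooth, conserved, spherically symmetric source. Let $x_0$ be a point of the base at which $dr\neq0$.

Then $x_0$ has a neighbourhood $\mathcal U$ such that $\mathcal U\times(S^2\setminus\{\text{poles}\})$ carries a smooth, flat, torsion-free, axially symmetric connection solving Eqs.~\eqref{metriceq} and \eqref{conneq}. Its non-metricity scalar is spherically symmetric, takes values in $I$, and has a timelike gradient.
\end{theorem}

The axis can be chosen freely, so every point of the sphere over $x_0$ is covered by such a solution. The gradient of $r$ is allowed to be null, as it is on a future black hole horizon.

\medskip
\noindent\textit{Proof.} We solve Eqs.~\eqref{angular}--\eqref{transport} in turn, shrinking $\mathcal U$ when necessary.

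\medskip
\noindent\textit{Step 1: the angular equation.} Since $\partial_\Phi^2\Xi=-r^2/(2f'')\neq0$, the function $\Xi(x_0,\cdot)$ has at most two zeros. Choose $\Phi_0\in f'(I)$ with $\Xi_0\equiv\Xi(x_0,\Phi_0)\neq0$.

The vector field $X^i=r\,\partial^ir$ does not vanish at $x_0$. We can therefore choose coordinates $(\tau,\zeta)$ centred at $x_0$ with $X=\partial_\tau$. Equation~\eqref{angular} becomes the ordinary differential equation $\partial_\tau\Phi=\Xi$, which we solve with
\[
\Phi|_{\tau=0}=\Phi_0+e_1\zeta+\tfrac12e_2\zeta^2 .
\]
At $x_0$ we have $d\Phi=\Xi_0\,d\tau+e_1\,d\zeta$. Some timelike covector does not annihilate $X$, and it can be rescaled to take the value $\Xi_0$ on $X$. Hence we can choose $e_1$ so that $d\Phi$ is timelike.

Define
\begin{equation}
H_{ij}=E_{ij}-\mathring\nabla_i\mathring\nabla_j\Phi .
\end{equation}
The level curve of $\Phi$ through $x_0$ has the tangent $Y=\Xi_0\partial_\zeta-e_1\partial_\tau$. Among the derivatives of $\Phi$ at $x_0$ up to second order, only $\partial_\zeta^2\Phi$ depends on $e_2$. Therefore $H(Y,Y)=-\Xi_0^2e_2+\text{const}$, and we choose $e_2$ so that $H(Y,Y)\neq0$.

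\medskip
\noindent\textit{Step 2: the equation on the base.} Use coordinates $(s,y)$ centred at $x_0$, with $s=\Phi-\Phi_0$. In this step the subscripts $s$ and $y$ on scalar unknowns and coefficients denote partial derivatives. Name the components of $\bar\Gamma$ as follows:
\begin{equation}
\bar\Gamma^s{}_{ss}=p,\quad \bar\Gamma^s{}_{sy}=m,\quad \bar\Gamma^s{}_{yy}=h,\quad
\bar\Gamma^y{}_{ss}=a,\quad \bar\Gamma^y{}_{sy}=b,\quad \bar\Gamma^y{}_{yy}=c .
\end{equation}
Since $\mathring\nabla_i\mathring\nabla_j\Phi=-\mathring\Gamma^s{}_{ij}$, Eq.~\eqref{base} reads
\begin{equation}\label{base2}
h=H_{yy},\qquad \chi_y=2(m-H_{sy}),\qquad \chi_s=p-H_{ss}.
\end{equation}
Thus $h$ is a known function, and $h\neq0$ by Step 1. The function $\chi$ exists if and only if
\begin{equation}\label{integr}
2m_s-p_y=\nu\equiv2\partial_sH_{sy}-\partial_yH_{ss}.
\end{equation}
It remains to make $\bar\Gamma$ flat. With $\Delta=mb-ha$ and $B=ac-b^2+bp-am$, the four components of its curvature vanish when
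\begin{equation}\label{flat}
m_s-p_y+\Delta=0,\qquad m_y=h_s+ph+mc-m^2-hb,\qquad b_s=a_y+B,\qquad c_s=b_y+\Delta .
\end{equation}
Introduce
\[
M_1=\nu+\Delta,\qquad M_2=h_s+ph+mc-m^2-hb,\qquad N_2=\nu+2\Delta .
\]
Then Eqs.~\eqref{integr} and \eqref{flat} are equivalent to the evolution equations
\begin{equation}\label{evol1}
m_s=M_1,\qquad b_s=a_y+B,\qquad c_s=b_y+\Delta,
\end{equation}
together with the constraints
\begin{equation}\label{constr}
C_1\equiv m_y-M_2=0,\qquad C_2\equiv p_y-N_2=0 .
\end{equation}
We shall supply evolution equations for $p$ and $a$ that preserve these constraints.

Using Eq.~\eqref{evol1}, direct differentiation gives
\begin{equation}\label{C1s}
\partial_sC_1=\partial_yM_1-\partial_sM_2=b\,C_1+h\,(N_1-p_s),
\end{equation}
where $N_1$ is the function of $(s,y,p,m,a,b,c)$ defined by
\begin{equation}
hN_1=\nu_y-h_{ss}-h_ya+h_s(b-p)+bM_2-(c-2m)M_1-m\Delta+hB .
\end{equation}
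The terms quadratic in $(a,b,c)$ on the right side are $mbc-hb^2$, $-mbc+hac$ and $h(ac-b^2)$. Hence
\begin{equation}\label{quad}
N_1=2(ac-b^2)+\text{terms of degree at most one in }(a,b,c).
\end{equation}
Let $\mathcal DN_1$ denote the total $y$-derivative of $N_1$ with $m_y$ replaced by $M_2$ and $p_y$ replaced by $N_2$. We impose
\begin{equation}\label{evol2}
p_s=N_1,\qquad 2h\,a_s=\nu_s+2bM_1+2m(a_y+B)-2h_sa-\mathcal DN_1 .
\end{equation}
Given Eq.~\eqref{evol1}, the second of these equations says that $\partial_sN_2=\mathcal DN_1$. Therefore any solution of Eqs.~\eqref{evol1} and \eqref{evol2} satisfies
\begin{equation}\label{prop}
\partial_sC_1=b\,C_1,\qquad
\partial_sC_2=\partial_yN_1-\mathcal DN_1=\frac{\partial N_1}{\partial m}\,C_1+\frac{\partial N_1}{\partial p}\,C_2 .
\end{equation}
These are linear homogeneous equations, so the constraints vanish everywhere if they vanish at $s=0$.

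Equations~\eqref{evol1} and \eqref{evol2} form a quasilinear system $U_s=\mathcal A\,U_y+\mathcal G$ for $U=(p,m,a,b,c)$. Its coefficients are smooth functions of $(s,y,U)$. The matrix $\mathcal A$ is block diagonal. The block acting on $(p,m)$ is zero, and the block acting on $(a,b,c)$ is
\begin{equation}
\begin{pmatrix}n_1&n_2&n_3\\1&0&0\\0&1&0\end{pmatrix},\qquad
(n_1,n_2,n_3)=\frac1{2h}\left(2m-\frac{\partial N_1}{\partial a},\ -\frac{\partial N_1}{\partial b},\ -\frac{\partial N_1}{\partial c}\right).
\end{equation}
By Eq.~\eqref{quad}, the map $(a,b,c)\mapsto(n_1,n_2,n_3)$ is an affine bijection when $(s,y,p,m)$ is fixed. We can thus choose constants $(a_0,b_0,c_0)$ for which $(n_1,n_2,n_3)=(0,1,0)$ at $s=y=p=m=0$. The block then has the distinct real eigenvalues $0$ and $\pm1$. It follows that, near these values, $\mathcal A$ has real eigenvalues and a smooth basis of eigenvectors. The system is therefore symmetrizable hyperbolic.

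For such a system, smooth data at $s=0$ give a smooth solution in a neighbourhood of the initial point. On each side of $s=0$, this solution is locally determined by the data and by the coefficients on that side \cite{Courant,Taylor}.

As data we take $(a,b,c)=(a_0,b_0,c_0)$ on $s=0$. We obtain $p$ and $m$ on $s=0$ by solving the ordinary differential equations \eqref{constr} with $p=m=0$ at $y=0$. By Eq.~\eqref{prop}, the resulting solution satisfies the constraints. Hence $\bar\Gamma$ is flat, and Eq.~\eqref{base2} determines $\chi$ once we set $\chi(x_0)=0$.

\medskip
\noindent\textit{Step 3: the scalar equation.} Choose the affine coordinates of $\bar\Gamma$ with $\xi^0=\xi^1=0$, $d\xi^0=ds$ and $d\xi^1=dy$ at $x_0$. Equation~\eqref{chi} then gives $\sigma$, so $\Q_0$ is known. Because $d\Phi$ is timelike, the vector $\partial^i\xi^0$ is transverse to the curve $s=0$ near $x_0$. Equation~\eqref{transport} is thus solved by integrating along this vector field, with $w=0$ at $s=0$.

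The connection \eqref{Gamma} now satisfies Eqs.~\eqref{main} and \eqref{scalar}, and hence Eq.~\eqref{metriceq}. Equation~\eqref{conneq} follows from the conservation of $T_{\mu\nu}$. Finally, $\Q=V_\Phi(\Phi)$ lies in $I$, and $d\Q=d\Phi/f''$ is timelike. \qed

\medskip
Let $\Sigma$ be the spacelike hypersurface $\Phi=\Phi_0$ of the solution $(g,\Gamma)$ just constructed.

\begin{corollary}\label{C1}
Let $\tilde g$ be any smooth metric of the form \eqref{metric}, with a smooth, conserved, spherically symmetric source $\tilde T$. Suppose that $(\tilde g,\tilde T)=(g,T)$ in the past of $\Sigma$. Then, near the sphere over $x_0$ and off the axis, there is a smooth solution $(\tilde g,\tilde\Gamma)$ with source $\tilde T$ such that $\tilde\Gamma=\Gamma$ in the past of $\Sigma$.
\end{corollary}

\noindent\textit{Proof.} The field $X$ is transverse to $\Sigma$, because $X\Phi=\Xi\neq0$. Solve Eq.~\eqref{angular} for $(\tilde g,\tilde T)$ with $\tilde\Phi=\Phi_0$ on $\Sigma$. Uniqueness for ordinary differential equations gives $\tilde\Phi=\Phi$ in the past of $\Sigma$. By smoothness, all derivatives of the two sets of fields agree on $\Sigma$. In particular, $d\tilde\Phi$ is timelike and $\tilde h\neq0$ near $x_0$.

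Repeat Steps 2 and 3 in the coordinates $(\tilde\Phi-\Phi_0,y)$, with the same data and normalizations. All coefficients agree on the past side of $\Sigma$. The solutions of the hyperbolic system and of the subsequent integrations therefore agree there as well. \qed

\medskip
For example, take $g$ flat and $T=\tilde T=0$. A flat vacuum region can then develop any spherically symmetric metric that joins it smoothly, with no warning in either the metric or the connection. The connection in the flat region has non-constant $\Q$, so this region is not the trivial vacuum.

\subsection{Charged black holes in the quadratic model}

For static metrics the construction can be made explicit and global in $r$. We take the Maxwell source \eqref{maxwell} and the metric of Ref.~\cite{NashedBamba}, written in ingoing coordinates:
\begin{equation}\label{static}
ds^2=-S(r)\,dv^2+2\,dv\,dr+r^2\left(d\theta^2+\sin^2\theta\,d\varphi^2\right).
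\end{equation}
From now on a prime on any function other than $f$ denotes $d/dr$.

For $\Phi=\Phi(r)$ we have $\Box r=S'$ and $\partial r\cdot\partial r=S$, so Eq.~\eqref{angular} becomes
\begin{equation}\label{Seq}
(r\Phi S)'=\Phi-\tfrac12r^2V-\frac{q^2}{r^2}.
\end{equation}
This equation is linear in $S$. Any profile $\Q(r)$ thus gives a metric by one quadrature.

Next, $\mathring R_{ij}=-(rS)''g_{ij}/(2r)$ and $\mathring\Gamma^r{}_{ij}=-\frac12S'g_{ij}$. When $\Phi'\neq0$, Eq.~\eqref{base} therefore takes the form
\begin{equation}\label{basestatic}
\bar\Gamma^r{}_{vv}=\eta S,\qquad \bar\Gamma^r{}_{vr}=\tfrac12\partial_v\chi-\eta,\qquad \bar\Gamma^r{}_{rr}=\partial_r\chi,
\end{equation}
where
\[
\eta=\frac{S'}2+\frac1{\Phi'}\left[\frac{\Phi\,(rS)''}{2r}+\frac V2-\frac{q^2}{r^4}\right].
\]
The derivative of Eq.~\eqref{Seq} eliminates $(rS)''$ and gives
\[
2r\eta=1-(rS)'-S-\tfrac12r^2\Q-rS\,\Phi''/\Phi'.
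\]
Using Eq.~\eqref{Seq} once more, together with $V-\Phi\Q=-f$, we obtain
\begin{equation}\label{eta}
2r\Phi\,\eta=\frac{q^2}{r^2}-\frac{r^2}2f(\Q)-\frac{S\Phi^2}{\Phi'}\left(\frac{r\Phi'}{\Phi}\right)' .
\end{equation}

\begin{theorem}\label{T2}
Let $\Q(r)$ be a smooth function on an open interval of positive radii, with values in $I$ and $\Q'\neq0$. Let $S$ solve Eq.~\eqref{Seq}. Suppose that $\eta>0$ on the interval and that $S$ has exactly one zero $r_h$ there, with $S'(r_h)>0$.

Then the metric \eqref{static} solves Eqs.~\eqref{metriceq} and \eqref{conneq} with charge $q$ and non-metricity scalar $\Q(r)$. The connection is stationary, axially symmetric and given by quadratures. Off the axis it is smooth for all $v$ and on the whole interval, including the future horizon $r=r_h$.
\end{theorem}

\noindent\textit{Proof.} Write $\eta_h=\eta(r_h)$ and $S'_h=S'(r_h)$, and define
\begin{equation}
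k_1=\eta_h+\sqrt{\eta_h^2+2\eta_hS_h'},\qquad k_0=\eta_h+\tfrac12k_1,\qquad m(r)=k_1+\eta_h-\eta(r).
\end{equation}
Then $0<k_0<k_1$ and $k_1(k_1-k_0)=\eta_hS'_h$. Set
\begin{equation}\label{xis}
\xi^0=e^{k_0v}u_0(r),\qquad \xi^1=e^{k_1v}u_1(r),\qquad
\frac{u_0'}{u_0}=\frac{k_0(m-k_1)}{\eta S},\qquad \frac{u_1'}{u_1}=\frac{k_1(m-k_0)}{\eta S}.
\end{equation}
The first logarithmic derivative is smooth, because $m(r_h)=k_1$. The second has a simple pole at $r_h$ with residue one. We can therefore take $u_0$ and $u_1/(r-r_h)$ to be smooth and positive. The Jacobian
\[
J=\frac{k_0k_1(k_1-k_0)\,\xi^0\xi^1}{\eta S}
\]
is then smooth and positive everywhere.

Equation~\eqref{affine} gives
\[
\bar\Gamma^r{}_{ij}=\frac1J\left(\partial_v\xi^0\,\partial_i\partial_j\xi^1-\partial_v\xi^1\,\partial_i\partial_j\xi^0\right).
\]
Inserting Eq.~\eqref{xis}, we find $\bar\Gamma^r{}_{vv}=\eta S$ and $\bar\Gamma^r{}_{vr}=m$. A translation of $v$ only rescales $\xi^0$ and $\xi^1$, so all components of $\bar\Gamma$ are independent of $v$. Hence Eq.~\eqref{basestatic} is solved by
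\begin{equation}
\chi=2(k_1+\eta_h)\,v+\int\bar\Gamma^r{}_{rr}\,dr .
\end{equation}

By Eq.~\eqref{chi}, $\sigma=\chi-\ln(J/r^2)$, and so $\partial_v\sigma=2(k_1+\eta_h)-k_0-k_1=k_0$. Thus $e^\sigma/\xi^0$ and $\Q_0$ depend on $r$ only. For $w=w(r)$,
\[
\partial\xi^0\cdot\partial w=\xi^0\left(k_0+\frac{Su_0'}{u_0}\right)w'=\frac{k_0\eta_h}{\eta}\,\xi^0w' .
\]
Equation~\eqref{transport} is therefore solved by
\begin{equation}
w=\frac1{2k_0\eta_h}\int\eta\,\frac{e^\sigma}{\xi^0}\,\bigl[\Q(r)-\Q_0(r)\bigr]\,dr ,
\end{equation}
whose integrand is smooth. A translation of $v$ rescales $\xi^0$, $\xi^1$ and $\xi^2$ by constants and leaves $\xi^3$ fixed. The full connection is thus stationary. \qed

\medskip
We now take $f=\Q+\alpha\Q^2$ with any $\alpha\neq0$. Then $\Phi=1+2\alpha\Q$ and $V=\alpha\Q^2$. For a profile with $\Q=O(r^{-2})$, Eq.~\eqref{Seq} gives the asymptotically flat metric
\begin{equation}\label{general}
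S(r)=\frac1{1+2\alpha\Q(r)}\left[1-\frac{2M}r+\frac{q^2}{r^2}-\frac\alpha r\int_r^\infty\left(2\Q-\tfrac12\rho^2\Q^2\right)d\rho\right].
\end{equation}
A simple choice is $\Q=-\beta/r^2$ with a constant $\beta>0$. It yields
\begin{equation}\label{exact}
S(r)=\frac{r^2-2Mr+q^2+\frac12\alpha\beta(\beta+4)}{r^2-2\alpha\beta},\qquad
r_h=M+\sqrt{M^2-q^2-\tfrac12\alpha\beta(\beta+4)} .
\end{equation}
Assume that $M>0$, that the radicand is positive, and that $r_h^2>2\alpha\beta$. These conditions hold for every $M>|q|$ if $\beta$ is small enough. Then $\Phi>0$ for $r\ge r_h$, and $S'(r_h)>0$.

For this profile $r\Phi'/\Phi=2/\Phi-2$ and $f=\frac12\Q(1+\Phi)$. Equation~\eqref{eta} becomes
\begin{equation}\label{etaexact}
2r\Phi\,\eta=2S+\frac{q^2}{r^2}+\frac\beta4\,(1+\Phi),
\end{equation}
which is positive for $r\geq r_h$. By continuity, Theorem~\ref{T2} applies on $(r_h-\epsilon,\infty)$ for some $\epsilon>0$.

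Thus Eq.~\eqref{exact} is an exact black hole solution of the quadratic model, with three independent parameters $M$, $q$ and $\beta$. It has non-constant $\Q$ and $f'>0$, and it needs no cosmological constant and no tuning of $\alpha$. The case $q=0$ is a vacuum solution. The metric differs from the Reissner--Nordstr\"om metric and tends to it as $\beta\to0$.

This solution belongs to an infinite-dimensional family. Fix a compact interval $[r_1,r_2]$ with $r_1>r_h$. Add to $\Q$ any smooth function that is supported in this interval and is sufficiently small in $C^2$. Solve Eq.~\eqref{Seq} so that $S$ is unchanged for $r<r_1$.

The conditions $\Q'\neq0$, $\Phi>0$, $S>0$ and $\eta>0$ persist on $[r_1,r_2]$ by continuity. For $r>r_2$, the metric is Eq.~\eqref{exact} with a slightly shifted $M$, so $S>0$ there and Eq.~\eqref{etaexact} still holds. Theorem~\ref{T2} therefore applies again. Different perturbations give different metrics, because for a given $S$, Eq.~\eqref{Seq} is a regular first-order equation for $\Phi$ on $r>r_h$.

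\section{Discussion}

We have shown that, wherever $dr\neq0$, every spherically symmetric metric locally solves the equations of every non-linear $f(\Q)$ theory. The source can be chosen independently of the metric, provided that it is conserved. No degeneracy of $f$ is involved, since $f'$ and $f''$ are both non-zero on our solutions. The restrictions found in Ref.~\cite{NashedBamba}, namely constant $\Q$, a tuned cosmological constant and zero charge, are thus properties of one connection. They disappear among connections with the same symmetry and the same domain. Theorem~\ref{T1} also answers, locally, the questions raised in Ref.~\cite{Berrabah} about static spherical metrics and curved Friedmann metrics.

The results have the following limits. Theorem~\ref{T1} and Corollary~\ref{C1} are local in the base, and they exclude centres of symmetry and critical points of $r$. In Theorem~\ref{T2} the metric is smooth on complete spheres, but the connection is smooth only off the axis. This cannot be repaired within our ansatz. Its spheres are totally geodesic, and a flat, torsion-free connection on all of $S^2$ would give an immersion of $S^2$ in the plane. We also make no claim about stability, or about the decay of the full non-metricity tensor at infinity.

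The axis is not the cause of the indeterminism. Replace $1-z^2$ by $1-kz^2$ in Eq.~\eqref{metric}, with $k=0$ or $k=-1$ and $(z,\varphi)\in\mathbb R^2$. The purely angular term in $\Q$ still vanishes. The only change in Eqs.~\eqref{angular}--\eqref{transport} is that the first $1$ in $\Xi$ becomes $k$. Theorem~\ref{T1} and Corollary~\ref{C1} then hold for plane and hyperbolic symmetry, with the connection smooth on the complete orbits.

Hence the field equations of $f(\Q)$ gravity do not by themselves select a spherical metric or predict its future. Any such prediction rests on further conditions on the connection, either of symmetry or of global regularity. A natural next problem is to determine which spherically symmetric metrics survive when the connection is required to be smooth on complete spheres, without being assumed to be symmetric.

\end{document}
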